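\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\AAA}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Tame covers of affine curves with small $p$-rank}
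\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an affine hyperbolic curve over $\fpb$, we ask whether the ratio of $p$-rank to genus of its tame Galois covers has a limit as the covers exhaust the tame fundamental group. This is the problem of L\"uck approximation with $\F_p$-coefficients for that group, and theorems of Raynaud and Tamagawa point to the limit $1$. We show that for every such curve there is no limit: the ratio tends to $1$ along one cofinal tower and to $0$ along another. The same holds for pro-$\ell$ towers, for each prime $\ell\neq p$. The reason is that almost all Kummer twists of a general unramified character have generalized Hasse--Witt invariant zero. We prove this by finding a block of base-$p$ digits along which the iterated Hasse--Witt matrix vanishes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of the $p$-rank among the covers of a fixed curve in characteristic $p$.

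Let $U$ be a smooth affine curve over $k=\fpb$, of genus $g_0$ and with $n_0$ punctures. Assume that $U$ is hyperbolic, that is, $2g_0-2+n_0>0$. For a connected tame cover $V\to U$, we write $g(V)$ and $\sigma(V)$ for the genus and the $p$-rank of the smooth compactification of $V$. If $H\subseteq\pi_1^t(U)$ is the corresponding open subgroup and $\ell\ne p$ is prime, then
\[
\dim H^1(H,\F_\ell)=1+(2g_0-2+n_0)[\pi_1^t(U):H],\qquad \dim H^1(H,\F_p)=\sigma(V).
\]
The first number depends only on the degree of the cover. There is no formula for the second, but one may hope for an asymptotic one. By L\"uck's theorem \cite{Luck}, the rational Betti numbers in a cofinal tower of regular covers of a finite complex, divided by the degree, have a limit that is independent of the tower. See \cite{BLLS} for the same problem with $\F_p$-coefficients. For $\pi_1^t(U)$ the problem is whether $\sigma(V)/g(V)$ converges, to a limit independent of the tower, along cofinal towers of tame Galois covers. To our knowledge, this has not been decided for any curve.

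The known results suggest that the limit exists and equals $1$. By Raynaud's theory of theta divisors \cite{Raynaud}, the ratio tends to $1$ along the maximal abelian unramified covers of exponent $n$ prime to $p$ of any curve of genus at least $2$. Tamagawa \cite{Tamagawa} extended the theory to ramified covers. He showed that on a curve of genus $g$ with at least two punctures, the generalized Hasse--Witt invariants of the characters of order dividing $p^t-1$ have average tending to $g$. For generic curves, there are also ordinariness and maximality theorems for individual covers, due to Nakajima \cite{Nakajima} and Bouw \cite{Bouw}. Non-ordinary unramified covers do exist on every curve of genus at least $2$ \cite{Raynaud2}, but this says nothing about the limit.

We prove that there is no limit, and that both extreme values occur.

\begin{theorem}\label{main}
Let $U$ be an affine hyperbolic curve over $\fpb$, and $\ell\neq p$ a prime. For every tame Galois cover $V\to U$ and every $\varepsilon>0$, there are tame Galois covers $V'$ and $V''$ of $U$, each dominating $V$ with degree a power of $\ell$, such that
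\[
\sigma(V')<\varepsilon\, g(V')\qquad\text{and}\qquad \sigma(V'')>(1-\varepsilon)\,g(V'').
\]
In particular, $\sigma/g$ tends to $0$ along some cofinal tower of tame Galois covers of $U$, and to $1$ along another. The same is true if $\pi_1^t(U)$ is replaced by its maximal pro-$\ell$, prime-to-$p$ or prosolvable quotient.
\end{theorem}

The cover $V''$ comes from Raynaud's theorem; the new part is the existence of $V'$. It rests on the following result. A \emph{Kummer character of exponent $N$} of an affine curve is the character defined by an $N$-th root of a unit. The terms \emph{almost all} and \emph{large} are explained in Definitions \ref{almost} and \ref{large}. Every curve contains large sets of seven points.

\begin{theorem}\label{kummer}
Let $Y$ be a smooth projective curve of genus $g\geq3$ over $\fpb$, and $S\subset Y$ a large finite set. For almost all unramified characters $\chi$ of $Y$, there is $\delta>0$ with the following property. For $N$ prime to $p$, the generalized Hasse--Witt invariant of $\chi\xi$ is zero for all but a proportion $O(N^{-\delta})$ of the Kummer characters $\xi$ of $Y-S$ of exponent $N$.
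\end{theorem}

The closest earlier results are in genus zero. There every tame character is a Kummer character, and Tamagawa's average is $0$. See also Ulmer \cite{Ulmer} on factors of Fermat Jacobians of positive $p$-rank. In genus zero, the Hasse--Witt invariant vanishes as soon as one of the spaces of holomorphic eigenforms in the Frobenius orbit is zero, and this can be read off the base-$p$ digits of the character \cite{Bouw,Tamagawa}. In genus $g$ all these spaces have dimension at least $g-1$, so the vanishing must have a different cause. Towers of small $p$-rank have also been studied in connection with curves with many points; see \cite[Section 6.3]{Beelen}. Those towers are not cofinal.

Here is an outline of the proof. As in \cite{Bouw,Tamagawa}, the Hasse--Witt invariant is the stable rank of a product of matrices, one for each digit of the character. We keep $\chi$ fixed and attach to each unit $f$ a linear operator $T_f$, which represents the block of digits defined by $f$. These operators form a monoid, finite modulo scalars. Using Tamagawa's theta divisors, we show that the monoid contains many transvections, and hence a special linear group. We then show that it contains an idempotent of corank one defined over the same field as that group. Therefore it contains $0$. The corresponding block of digits occurs in almost every Kummer character of large exponent.

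Section \ref{pre} collects the results that we quote. In Section \ref{reduction} we show that the set of punctures becomes large in a suitable cover. In Section \ref{criterion} we define the operators $T_f$ and reduce Theorem \ref{kummer} to the existence of a unit with $T_f=0$. In Sections \ref{general} and \ref{zero} we construct such a unit. Section \ref{final} contains the proofs of the two theorems.

\section{Notations and Preliminaries}\label{pre}

Throughout, $k=\fpb$, and $Y$ is a smooth projective connected curve of genus $g\geq2$ over $k$, with function field $K$ and $J=\Pic^0(Y)$. We fix a finite set $S\subset Y$ with at least two elements. A \emph{unit} is an element of $\OO(Y-S)^*$. Since $J(k)$ is a torsion group, every divisor of degree zero supported on $S$ has a positive multiple which is the divisor of a unit.

\subsection{Generalized Hasse--Witt invariants}
A \emph{character} is a homomorphism $\psi:\pi_1^t(Y-S)\to k^*$ with open kernel. Let $\Omega_\psi$ be the space of differential forms of a separable closure of $K$ on which the Galois group acts through $\psi$. It has dimension one over $K$. For $x\in Y$ with uniformizer $t$, let $\nu_x(\omega)$ be the valuation of $\omega/(dt/t)$, normalized so that $t$ has valuation $1$. A form $\omega\in\Omega_\psi$ is holomorphic on the cover defined by $\psi$ if and only if $\nu_x(\omega)>0$ for all $x$. We denote the space of such forms by $H(\psi)$.

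The Cartier operator $C$ maps $\Omega_{\psi^p}$ to $\Omega_\psi$, and it satisfies
\begin{equation}\label{cartier}
C(a^p\omega)=aC(\omega),\qquad \nu_x(C\omega)\geq \nu_x(\omega)/p,\qquad \Res_x(C\omega)^p=\Res_x(\omega).
\end{equation}
Here residues are taken at a fixed place above $x$. The \emph{generalized Hasse--Witt invariant} $\gamma(\psi)$ is the dimension of $C^nH(\psi)$ for $n$ large. If $Z\to Y$ is an abelian cover of degree prime to $p$, unramified outside $S$, then
\begin{equation}\label{sum}
g(Z)=\sum_\psi\dim H(\psi),\qquad \sigma(Z)=\sum_\psi\gamma(\psi),
\end{equation}
where $\psi$ runs over the characters of its Galois group.

\subsection{Unramified characters}
Let $\XX$ be the group of unramified characters. For $\chi\in\XX$, let $M_\chi$ be the line bundle of $\chi$-eigenfunctions. Then $\chi\mapsto M_\chi$ identifies $\XX$ with the prime-to-$p$ torsion of $J$. The functions $\nu_x$ take integer values on $\Omega_\chi-\{0\}$. For $I\subseteq S$, we set
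\[
W_I(\chi)=H^0(Y,\Omega_Y(I)\otimes M_\chi)
=\{\omega\in\Omega_\chi:\ \nu_x(\omega)\geq0\text{ for }x\in I,\ \nu_x(\omega)>0\text{ for }x\notin I\}.
\]
If $\chi\neq1$, this space has dimension $g-1+|I|$. We often omit $\chi$, and we write $W_x$ and $W_{x,y}$ when $I=\{x\}$ and $I=\{x,y\}$.

We call $\chi$ \emph{ordinary} if $\chi\neq1$ and $C:W_\emptyset(\chi^{p^{i+1}})\to W_\emptyset(\chi^{p^i})$ is bijective for all $i\in\Z$. In that case $C:W_I(\chi^{p^{i+1}})\to W_I(\chi^{p^i})$ is bijective for all $I$, by the residue formula in \eqref{cartier}.

\begin{definition}\label{almost}
A property holds for \emph{almost all} $\chi\in\XX$ if there is a closed subset $\Xi\subsetneq J$ such that it holds whenever $M_\chi^{p^i}\notin\Xi$ for all $i\geq 0$.
\end{definition}

This notion is stable under finite conjunctions, and under replacing $\chi$ by $\chi^{p^i}$ for $i\in\Z$. The following count goes back to \cite{Raynaud}.

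\begin{lemma}\label{count}
A property that holds for almost all $\chi$ fails for $O(n^{2g-1})$ of the $n^{2g}$ elements of $\XX[n]$, for $n$ prime to $p$.
\end{lemma}
\begin{proof}
Let $H$ be a symmetric very ample divisor on $J$, and $\Xi'$ a component of $\Xi$, of dimension $e\leq g-1$. Choose $e$ members of $|H|$ through the origin which together meet $[n]\Xi'$ in a finite set. Their pullbacks under $[n]$ have class $n^2H$, and they cut $\Xi'$ in a finite set containing $\Xi'\cap J[n]$. Hence $|\Xi\cap J[n]|=O(n^{2g-2})$. The orbits of multiplication by $p$ on $J[n]$ have length at most $n$.
\end{proof}

\subsection{Theta divisors}
For a power $q$ of $p$, let $F:Y\to Y^{(q)}$ be the relative Frobenius of degree $q$.

\begin{theorem}[{\cite[Th\'eor\`eme 4.1.1]{Raynaud}, \cite[Theorem 2.5]{Tamagawa}}]\label{RT}
Let $D$ be an effective divisor on $Y$ of degree $s(q-1)$, where $s\in\{0,1\}$. For a general line bundle $L$ of degree $-s$ on $Y^{(q)}$, the natural map
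\[
H^1(Y^{(q)},L)\to H^1(Y,(F^*L)(D))
\]
is bijective.
\end{theorem}

Take $q=p$ and $D=0$, and apply Serre duality. Since $F^*:\Pic^0(Y^{(p)})\to J$ is an isogeny, we find that almost all $\chi$ are ordinary.

\subsection{Groups generated by transvections}
A \emph{transvection} of a vector space $B$ is a map $1+u\otimes\lambda$, where $u\in B$ and $\lambda\in B^*$ are non-zero and $\lambda(u)=0$. Its \emph{center} is $ku$ and its \emph{axis} is $\ker\lambda$.

\begin{theorem}\label{transv}
Let $B$ be a $k$-vector space of dimension $d\geq4$, and $G\subset\GL(B)$ a finite irreducible group generated by transvections. Suppose that $G$ contains two transvections with the same center and different axes. Then, in a suitable basis, $G=\SL_d(\F)$ for a finite field $\F\subset k$.
\end{theorem}

This is a special case of the classification due to Wagner, Zalesskii--Serezhkin, Pollatsek and Kantor \cite{Kantor}; the full list is stated in \cite[Theorem 1.4]{Eberhard}. In dimension at least $4$, each of the other groups on the list either preserves a non-degenerate alternating or Hermitian form, or is monomial. In those groups the center of a transvection determines its axis.

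\section{Reduction to large sets of punctures}\label{reduction}

\begin{definition}\label{large}
A finite set $S_0\subset Y$ is \emph{generating} if $K$ is purely inseparable over the subfield generated by $\OO(Y-S_0)^*$. A finite set is \emph{large} if it is the disjoint union of a generating set and four further points.
\end{definition}

A finite set containing a generating set is generating. Given $S_0$ with at least two elements, let $K_1$ be the purely inseparable closure in $K$ of the field generated by $\OO(Y-S_0)^*$, and let $Y\to Y_0$ be the corresponding map of curves. This map is separable: otherwise $K_1\subseteq K^p$, so that $K_1^{1/p}\subseteq K$. It is an isomorphism if and only if $S_0$ is generating. It is totally ramified at each $x\in S_0$, because $K_1$ contains a function whose only zero is $x$.

\begin{lemma}\label{seven}
Let $x_1\neq x_2$ be points of $Y$. For all but finitely many $x_3$, the set $\{x_1,x_2,x_3\}$ is generating.
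\end{lemma}
\begin{proof}
Choose $f\notin K^p$ with divisor supported on $\{x_1,x_2\}$, and let $x_3$ be a third point at which $f$ is unramified. As $f$ factors through $Y_0$, the map $Y\to Y_0$ is both unramified and totally ramified at $x_3$.
\end{proof}

\begin{lemma}\label{fiber}
Let $Y_1$ be a smooth projective curve of genus $g_1\geq2$, and let $m\geq5$ be a power of a prime $\ell\ne p$. Let $Y\to Y_1$ be the maximal abelian unramified cover of exponent $m$. Then each fiber $S_0$ of $Y\to Y_1$ is generating.
\end{lemma}
\begin{proof}
The Galois group $\Gamma\simeq(\Z/m\Z)^{2g_1}$ preserves $K_1$. It acts faithfully on $Y_0$, since it acts freely on $S_0$ and $S_0$ injects into $Y_0$. Put $Z=Y_0/\Gamma$. Then $Y_1\to Z$ is separable, of the same degree $d$ as $Y\to Y_0$.

Let $b$ be the number of points of $Z$ whose inertia group has non-trivial image in $\Gamma/\ell\Gamma$. Then
\[
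2g_1\leq 2g(Z)+\max(b-1,0).
\]
If $b=0$, then $g(Z)\geq g_1\geq2$, and $d=1$ by the Riemann--Hurwitz formula.

Suppose $b>0$. The inertia groups at these $b$ points have order $m$. Since $Y\to Y_1$ is unramified, all ramification indices of $Y_1\to Z$ above them are multiples of $m$. In particular $d\geq5$, and
\[
2g_1-2\ \geq\ d\left(2g(Z)-2+\tfrac45b\right)\ \geq\ 5\left(\tfrac45(2g_1+1)-2\right)=8g_1-6.
\]
This is impossible.
\end{proof}

\section{A criterion for the vanishing of Hasse--Witt invariants}\label{criterion}

In this section, $\chi\in\XX$ is ordinary.

Let $\omega\in\Omega_\chi$ be regular outside $S$. If $\nu_x(\omega)>-p^n$ for all $x$, then $C^n\omega\in W_S(\chi^{p^{-n}})$ by \eqref{cartier}. Hence there is a unique $\pi(\omega)\in W_S(\chi)$ with
\[
C^n\pi(\omega)=C^n\omega.
\]
The map $\pi$ is independent of $n$. It is $k$-linear, commutes with $C$, preserves residues, and is the identity on $W_S$.

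\begin{definition}
For $a\in\OO(Y-S)$, we define $T_a\in\End_k(W_S(\chi))$ by $T_a(\omega)=\pi(a\omega)$. For a unit $f$ and $I\subseteq S$, we put
\[
f[I]=\{x\in S:\ord_xf<0\}\cup\{x\in I:\ord_xf=0\}.
\]
\end{definition}

The map $a\mapsto T_a$ is $k$-linear, but in general it is not multiplicative.

\begin{lemma}\label{rules}
Let $f,h$ be units, $a\in\OO(Y-S)$, and $q=p^n$.
\begin{enumerate}
\item $T_f(W_I)\subseteq W_{f[I]}$.
\item If $z\in S$ and $\ord_zf=0$, then $\Res_zT_f\omega=f(z)\Res_z\omega$.
\item If $q>|\ord_xf|$ for all $x$, then $T_{h^q}T_f=T_{h^qf}$ and $(h^qf)[I]=h[f[I]]$.
\item $T_{a^q}=C^{-n}T_aC^n$, where $T_a$ acts on $W_S(\chi^{1/q})$.
\item For fixed $\chi$ and $a$, we have $T_{a^q}=T_a$ for infinitely many $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega\in W_I$ and $x\notin f[I]$. Then $\nu_x(f\omega)>0$. So $C^j(f\omega)$ lies in $W_{f[I]}(\chi^{p^{-j}})$ for $j$ large. As $C$ is bijective on these spaces, (1) follows. Part (2) holds because $\pi$ preserves residues.

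In (3), the form $f\omega-T_f\omega$ is killed by $C^n$. So is its product with $h^q$, which is therefore killed by $\pi$. The second equality holds because $\ord_x(h^qf)$ has the sign of $\ord_xh$ when the latter is non-zero. Part (4) follows from $C^n\pi(a^q\omega)=\pi(aC^n\omega)$.

For (5), choose $s\geq 1$ with $\chi^{p^s}=\chi$. The semilinear bijection $C^s$ of $W_S(\chi)$ has a basis of fixed vectors. If $s\mid n$, then by (4) the matrix of $T_{a^q}$ in this basis is obtained from that of $T_a$ by raising the entries to the power $q$. These entries lie in a finite field.
\end{proof}

\begin{notation}\label{monoid}
For subsets $\Sigma,I,I'$ of $S$, let $\MM_\Sigma(I,I')$ be the set of maps $T_f:W_I\to W_{I'}$, where $f$ is a unit with divisor supported on $\Sigma$ and $f[I]=I'$.
\end{notation}

By parts (3) and (5) of Lemma \ref{rules}, these sets are closed under composition. Every invertible matrix over $k$ has finite order, so the bijections in $\MM_\Sigma(I,I)$ form a group.

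This group is finite modulo scalars. Indeed, fix units $f_1,\dots,f_r$ which form a basis of $\OO(Y-S)^*/k^*$, where $r=|S|-1$. Choose a finite field $k_0$ containing the values of $\chi$, over which $Y$, the points of $S$, the $f_i$, and the cover defined by $\chi$ with its group action are all defined. The operator $C$ permutes the $k_0$-rational elements of the spaces $W_S(\chi^{p^i})$. Hence $T_f$ is defined over $k_0$ whenever $f$ is a monomial in the $f_i$.

Choose compatible systems of roots of the $f_i$, of all orders prime to $p$. For $\alpha\in\Z_{(p)}^r$, write $\mathbf f^\alpha=\prod f_i^{\alpha_i}$, and let $\xi_\alpha$ be the character by which the Galois group acts on $\mathbf f^\alpha$. The Kummer characters of exponent $N$ are the $\xi_\alpha$ with $\alpha$ in
\[
A_N=[0,1)^r\cap\tfrac1N\Z^r.
\]
Put $\mu_x=\sum_i\alpha_i\ord_xf_i$. Then
\begin{equation}\label{eigen}
H(\chi\xi_\alpha)=\{\mathbf f^\alpha\omega:\ \omega\in\Omega_\chi,\ \nu_x(\omega)>-\mu_x\text{ for all }x\}.
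\end{equation}
This description holds for every $\chi\in\XX$, ordinary or not. It identifies $H(\chi\xi_\alpha)$ with $H^0(Y,\Omega_Y(\Delta)\otimes M_\chi)$, where $\Delta=\sum\lceil\mu_x\rceil x$. Since $0\leq\deg\Delta<|S|$, we have
\begin{equation}\label{dims}
g-1\leq\dim H(\chi\xi_\alpha)\leq g-1+|S|.
\end{equation}

\begin{proposition}\label{digits}
Let $\chi$ be ordinary, and suppose that $T_h=0$ on $W_S(\chi)$ for some unit $h$. Then there is $\delta>0$ such that, for $N$ prime to $p$,
\[
\#\{\alpha\in A_N:\gamma(\chi\xi_\alpha)\neq0\}=O(N^{r-\delta}).
\]
\end{proposition}
\begin{proof}
We may assume $h=\mathbf f^{-\beta}$ with $\beta\in\Z^r$. Choose positive integers $n_1,n_2$ with $\chi^{p^{n_1}}=\chi^{p^{n_2}}=\chi$, such that $p^{n_1}>\sum_i|\ord_xf_i|$ and $p^{n_2}>|\ord_xh|$ for all $x$. Put $L=n_1+n_2$, and write
\[
b=p^{n_1}\beta+p^Le,\qquad b\in\{0,\dots,p^L-1\}^r,\quad e\in\Z^r.
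\]

For $\alpha\in A_N$ and $j\geq0$, let $\alpha^{(j)}$ be the fractional part of $p^{jL}\alpha$, and put $b_j=p^L\alpha^{(j)}-\alpha^{(j+1)}$. Thus $b_0,b_1,\dots$ are the digits of $\alpha$ in base $p^L$.

Suppose that $b_j=b$ for some $j$, and let $\mathbf f^{\alpha^{(j+1)}}\omega\in H(\chi\xi_{\alpha^{(j+1)}})$. By \eqref{eigen}, the form $\eta=C^{n_1}\omega$ lies in $W_S(\chi)$. Hence
\[
C^L(\mathbf f^{\alpha^{(j+1)}}\omega)
=\mathbf f^{\alpha^{(j)}}C^L(\mathbf f^{-b}\omega)
=\mathbf f^{\alpha^{(j)}-e}\,C^{n_2}(h\eta)
=\mathbf f^{\alpha^{(j)}-e}\,C^{n_2}(T_h\eta)=0.
\]
The sequence $\alpha^{(i)}$ is purely periodic, and $C^L$ maps $H(\chi\xi_{\alpha^{(i+1)}})$ to $H(\chi\xi_{\alpha^{(i)}})$ for all $i$. So a power of $C$ kills $H(\chi\xi_\alpha)$, that is, $\gamma(\chi\xi_\alpha)=0$.

It remains to count the $\alpha$ with no digit equal to $b$. Define $m$ by $p^{mL}\leq N<p^{(m+1)L}$. The first $m$ digits determine a cube of side $p^{-mL}$, which contains at most $(2N/p^{mL})^r$ points of $A_N$. So there are at most $2^rN^r(1-p^{-rL})^m$ such $\alpha$.
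\end{proof}

\section{The operators $T_f$ for general $\chi$}\label{general}

We first show that the operators $T_a$ vary algebraically with $\chi$.

\begin{lemma}\label{open}
Let $a_1,\dots,a_m\in\OO(Y-S)$. There are an isogeny $J'\to J$, a dense open subset $J^\circ\subset J'$, and a vector bundle on $J^\circ$ with subbundles indexed by the subsets $I\subseteq S$ and with $m$ endomorphisms, which satisfy the following property. For each ordinary $\chi$, the fiber of these data at some point of $J^\circ$ above $M_\chi$ is $W_S(\chi)$, with its subspaces $W_I(\chi)$ and its endomorphisms $T_{a_i}$.

Consequently, if a Zariski open condition on the $W_I$ and the $T_{a_i}$ holds for one ordinary $\chi$, then it holds for almost all $\chi$.
\end{lemma}
\begin{proof}
Let $q=p^n$ exceed the orders of the poles of the $a_i$. We use the isogeny $F^*:J'=\Pic^0(Y^{(q)})\to J$, and we identify the points of $Y$ and $Y^{(q)}$. For $E\in J'-\{0\}$, the trace map $F_*\Omega_Y\to\Omega_{Y^{(q)}}$ induces a $k$-linear map
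\[
\Tr:H^0(Y,\Omega_Y(qS)\otimes F^*E)\to H^0(Y^{(q)},\Omega_{Y^{(q)}}(S)\otimes E).
\]
Fix a Poincar\'e bundle. Outside the finite set $\ker F^*$, the source, the target and the subspaces $\mathcal W_I=H^0(Y,\Omega_Y(I)\otimes F^*E)$ form vector bundles, because the corresponding $H^1$ vanish. The map $\Tr$ is a morphism of bundles.

Let $J^\circ$ be the open set where, in addition, $\Tr|_{\mathcal W_S}$ is bijective. The endomorphisms are
\[
\omega\mapsto(\Tr|_{\mathcal W_S})^{-1}\Tr(a_i\omega).
\]
The degree of $F^*$ is a power of $p$, so $M_\chi=F^*E$ for a unique $E$ of order prime to $p$. At this point, $\Tr$ is $C^n$ followed by a semilinear isomorphism. Hence, if $\chi$ is ordinary, then $E\in J^\circ$ and the endomorphisms are the $T_{a_i}$.

The last statement follows because the image of a proper closed subset of $J'$ is a proper closed subset of $J$, and almost all $\chi$ are ordinary.
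\end{proof}

\begin{lemma}\label{bij}
Let $x,y\in S$, possibly equal, and let $f$ be a unit with $f[\{x\}]=\{y\}$. For almost all $\chi$, the map $T_f:W_x\to W_y$ is bijective. So is $T_f:W_{x,z}\to W_{y,z}$, for any $z\in S-\{x,y\}$ with $\ord_zf=0$.
\end{lemma}
\begin{proof}
We keep the notation of the previous proof, with $q>|\ord_w f|$ for all $w$. The hypothesis implies that
\[
D=qy-x+\dv f
\]
is effective, of degree $q-1$. Multiplication by $f$ identifies $\mathcal W_x$ with $H^0(Y,\Omega_Y(qy-D)\otimes F^*E)$. The trace map from this space to $H^0(Y^{(q)},\Omega_{Y^{(q)}}(y)\otimes E)$ is Serre dual to the map of Theorem \ref{RT}, with $L=E^{-1}(-y)$. So it is bijective for general $E$. This proves the first statement. The second follows from Lemma \ref{rules}(2).
\end{proof}

\begin{notation}
From here until the end of Section \ref{zero}, $S$ is large. We write $S=S_0\sqcup\{P,Q,R,R'\}$ with $S_0$ generating, and we put
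\[
\Sigma_0=S_0\cup\{P,Q\},\qquad \Sigma_1=\Sigma_0\cup\{R\},\qquad B=W_{P,Q}.
\]
Thus $\dim B=g+1$. We denote by $G_\Sigma\subset\GL(B)$ the group of bijections in $\MM_\Sigma(\{P,Q\},\{P,Q\})$.
\end{notation}

\begin{lemma}\label{irred}
For almost all $\chi$, the group $G_{\Sigma_0}$ acts irreducibly on $B$.
\end{lemma}
\begin{proof}
Let $\mathcal E_P$ be the set of units whose zeros lie in $S_0$ and which have no pole outside $P$. Define $\mathcal E_Q$ in the same way. Each $f\in\mathcal E_P\cup\mathcal E_Q$ satisfies $f[\{P,Q\}]=\{P,Q\}$. Fix an ordinary $\chi$, and let $B'\neq0$ be a subspace of $B$ stable under all these $T_f$. We claim that $B'=B$.

The span $\mathfrak o$ of $\mathcal E_P$ is a subalgebra of $A=\OO(Y-P)$. Every element of $\OO(Y-S_0)^*$ is a quotient of two elements of $\mathcal E_P$. Since $S_0$ is generating, the fraction field of $\mathfrak o$ is $K^q$ for some $q=p^c$. The ring $A$ is finite over $k[f]$ for any non-constant $f\in\mathcal E_P$. So $\mathfrak o\subseteq A^q$ is a finite birational extension, and it has a non-zero conductor. Hence there is a non-zero ideal $\mathfrak a\subseteq A$ with $a^q\in\mathfrak o$ for all $a\in\mathfrak a$.

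Take $0\neq\omega\in B'$, and put $\omega'=C^c\omega\neq0$ and $\chi'=\chi^{1/q}$. By Lemma \ref{rules}(4), $B'$ contains $C^{-c}\pi(\mathfrak a\omega')$. The module $\mathfrak a\omega'$ contains $H^0(Y-P,\Omega_Y(-D)\otimes M_{\chi'})$ for some effective divisor $D$. If $p^n$ exceeds the multiplicities of $D$, then
\[
C^n:H^0(Y-P,\Omega_Y(-D)\otimes M_{\chi'})\to H^0(Y-P,\Omega_Y\otimes M_{\chi'^{1/p^n}})
\]
is surjective. Indeed, it comes from a map of coherent sheaves on an affine curve, and this map is locally surjective because $C^n(t^{p^n-1}dt)=dt$. So each $\eta\in W_P(\chi')$ satisfies $C^n\eta=C^n\zeta$ for some $\zeta\in\mathfrak a\omega'$, and then $\eta=\pi(\zeta)$. Therefore $B'\supseteq W_P(\chi)$. By symmetry $B'\supseteq W_Q(\chi)$. Since $W_P+W_Q=B$, the claim follows.

By Burnside's theorem, there are finitely many $f\in\mathcal E_P\cup\mathcal E_Q$, and $(g+1)^2$ monomials in the corresponding $T_f$, which are linearly independent on $B$. By Lemma \ref{open}, the same monomials are independent for almost all $\chi$. By Lemma \ref{bij}, these finitely many $T_f$ are bijective on $B$ for almost all $\chi$.
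\end{proof}

\begin{lemma}\label{frame}
For almost all $\chi$, there are
\[
\kappa_0,\kappa_1\in\MM_{\Sigma_0}(\{P,Q\},\{P\})\quad\text{and}\quad\iota_0,\dots,\iota_m\in\MM_{\Sigma_0}(\{P\},\{P,Q\})
\]
such that
\begin{enumerate}
\item[(a)] $\ker\kappa_0\cap\ker\kappa_1=0$;
\item[(b)] the $\iota_j$ are injective, and $\bigcap_j\im\iota_j=0$;
\item[(c)] all the maps $\kappa_i\iota_j$ are bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $x\in S_0$. Let $u$ and $u'$ be units whose divisors are positive multiples of $Q-P$ and $x-Q$. By Lemmas \ref{bij} and \ref{irred}, there is an ordinary $\chi_1$ for which $T_u$ is bijective on $W_P$, the map $T_{u'}:W_{x,P}\to B$ is bijective, and $G_{\Sigma_0}$ is irreducible.

For this character, the kernel of $T_u:B\to W_P$ is a line, and $T_{u'}(W_P)$ is a hyperplane of $B$. By irreducibility, the translates of the line under $G_{\Sigma_0}$ are not all equal, and the translates of the hyperplane have intersection zero. We compose $T_u$ and $T_{u'}$ with elements of $G_{\Sigma_0}$. This gives units $h_0,h_1,h'_0,\dots,h'_m$, supported on $\Sigma_0$, with $h_i[\{P,Q\}]=\{P\}$ and $h'_j[\{P\}]=\{P,Q\}$, such that the $T_{h_i}$ and $T_{h'_j}$ satisfy (a) and (b) for $\chi_1$.

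Conditions (a) and (b) are open. They express the injectivity of $(\kappa_0,\kappa_1):B\to W_P^2$ and of
\[
W_P^{m+1}\to B^m,\qquad(\omega_j)\mapsto(\iota_j\omega_j-\iota_0\omega_0)_{j\geq1}.
\]
So they hold for almost all $\chi$, with the same units.

Finally, let $q$ be a power of $p$ exceeding all $|\ord_w h'_j|$, and put $\kappa_i=T_{h_i^q}$ and $\iota_j=T_{h'_j}$. By Lemma \ref{rules}(4), condition (a) still holds for almost all $\chi$. By Lemma \ref{rules}(3), we have $\kappa_i\iota_j=T_{h_i^qh'_j}$ for every ordinary $\chi$, and $(h_i^qh'_j)[\{P\}]=\{P\}$. Hence (c) follows from Lemma \ref{bij}.
\end{proof}

\section{A unit whose operator is zero}\label{zero}

In this section we assume $g\geq3$, and we prove the following result.

\begin{theorem}\label{kill}
For almost all $\chi$, there is a unit $h$ with $T_h=0$ on $W_S(\chi)$.
\end{theorem}

We fix an ordinary $\chi$ which satisfies the conclusions of Lemmas \ref{irred} and \ref{frame}. We also require that, for $z=R$ and for $z=R'$, both $\MM_{\{Q,z\}}(\{P,Q\},\{P,z\})$ and $\MM_{\{Q,z\}}(\{P,z\},\{P,Q\})$ contain a bijection. This holds for almost all $\chi$, by Lemma \ref{bij} applied to a unit with divisor a multiple of $Q-z$ and to its inverse. If $\beta$ and $\beta'$ are two such bijections, then $\beta^{-1}=(\beta'\beta)^{-1}\beta'$ also lies in $\MM_{\{Q,z\}}(\{P,z\},\{P,Q\})$.

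\begin{lemma}\label{reflect}
Let $(\Sigma,z)$ be $(\Sigma_0,R)$ or $(\Sigma_1,R')$. Let
\[
\kappa_0,\kappa_1\in\MM_\Sigma(\{P,Q\},\{P\})\quad\text{and}\quad\iota_0,\dots,\iota_m\in\MM_\Sigma(\{P\},\{P,Q\})
\]
be such that all $\kappa_i\iota_j$ are bijective. Write $\ker\kappa_i=kv_i$ and $\im\iota_j=\ker\varphi_j$, with $\varphi_j\in B^*$. Then there are $u\in B$ and $\lambda_j\in B^*$ such that the maps $\rho_j=1+u\otimes\lambda_j$ lie in $G_{\Sigma\cup\{z\}}$, and
\[
\det\rho_j=\frac{\varphi_0(v_0)\,\varphi_j(v_1)}{\varphi_0(v_1)\,\varphi_j(v_0)}.
\]
If conditions (a) and (b) of Lemma \ref{frame} hold, then $u\neq0$ and the $\lambda_j$ span a space of dimension at least $g$.
\end{lemma}
\begin{proof}
Represent the $\kappa_i$ and $\iota_j$ by units supported on $\Sigma$. The same units define maps
\[
\tilde\kappa_i:W_{P,Q,z}\to W_{P,z},\qquad\tilde\iota_j:W_{P,z}\to W_{P,Q,z}.
\]
By Lemma \ref{rules}(2), each of them multiplies the residue at $z$ by a non-zero constant. So the $\tilde\kappa_i\tilde\iota_j$ are bijective, and $\ker\tilde\kappa_i=kv_i$.

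The maps $s_j=\tilde\iota_j(\tilde\kappa_0\tilde\iota_j)^{-1}$ are sections of $\tilde\kappa_0$. Hence $s_j=s_0+v_0\otimes\lambda_j$ for some $\lambda_j\in W_{P,z}^*$. Put $w_j=\tilde\kappa_1s_j$. This is a bijection in $\MM_\Sigma(\{P,z\},\{P,z\})$, and
\[
w_0^{-1}w_j=1+u\otimes\lambda_j,\qquad u=w_0^{-1}\tilde\kappa_1v_0.
\]
Up to scalars, $\bigwedge^g\kappa_i$ and $\bigwedge^g\iota_j$ correspond to $v_i$ and $\varphi_j$ under the isomorphisms $\bigwedge^gB^*\simeq B$ and $\bigwedge^gB\simeq B^*$. Thus $\det(\tilde\kappa_i\tilde\iota_j)=a_ib_j\varphi_j(v_i)$ for non-zero constants $a_i,b_j$. This gives the formula for the determinant.

If (a) holds, then $\kappa_1v_0\neq0$, so $u\neq0$. Suppose that (b) holds, and let $\omega\in W_P$ be killed by all $\lambda_j$. Then $s_0\omega=s_j\omega\in\im\iota_j$ for all $j$, so $\omega=0$. Hence the restrictions of the $\lambda_j$ span $W_P^*$, which has dimension $g$.

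Conjugation by $\beta$ carries the $w_0^{-1}w_j$ into $G_{\Sigma\cup\{z\}}$.
\end{proof}

Let $G'_\Sigma$ be the subgroup of $G_\Sigma$ generated by its transvections. It is normal. It is finite, because it lies in $\SL(B)$ and $G_\Sigma$ is finite modulo scalars.

\begin{proposition}\label{SL}
Let $\Sigma=\Sigma_1$ or $\Sigma=S$. In a suitable basis of $B$, the group $G'_\Sigma$ is $\SL_{g+1}$ of a finite field.
\end{proposition}
\begin{proof}
By Lemmas \ref{frame} and \ref{reflect}, $G_{\Sigma_1}$ contains elements $1+u\otimes\lambda_j$ with $u\neq0$, where the $\lambda_j$ span a space of dimension at least $g$. They generate a finite group $H$. We have
\begin{equation}\label{product}
(1+u\otimes\lambda)(1+u\otimes\lambda')=1+u\otimes(\lambda+\lambda'+\lambda(u)\lambda').
\end{equation}
So every element of $H$ has the form $1+u\otimes\lambda$. The action of $H$ on $ku$ has cyclic image. Its kernel $H_0$ consists of the identity and of transvections with center $ku$. Since $H$ is generated by $H_0$ and one more element, \eqref{product} shows that the functionals $\lambda$ occurring in $H_0$ span a space of dimension at least $g-1\geq2$.

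The group $G_\Sigma$ contains $G_{\Sigma_0}$, so it is irreducible. By Clifford's theorem, $B$ is a direct sum of irreducible $G'_\Sigma$-modules $B_1,\dots,B_t$ of equal dimension. A transvection which preserves all the $B_i$ has its center in one of them, and its axis contains the others. Say $u\in B_1$. Then the functionals occurring in $H_0$ vanish on $ku\oplus B_2\oplus\dots\oplus B_t$. Hence $\dim B_1\geq g>(g+1)/2$, and $t=1$. We conclude by Theorem \ref{transv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kill}]
Write $G'_S\simeq\SL_{g+1}(\F)$, and let $\AAA\subset\End_k(B)$ be the subring generated by $G'_S$. It is a matrix algebra of size $g+1$ over $\F$, and it spans $\End_k(B)$ over $k$. Choose a basis of $B$ in which $G'_{\Sigma_1}$ contains $\SL_{g+1}(\F_p)$. As $G'_{\Sigma_1}\subseteq G'_S$, the ring $\AAA$ contains the matrix units of this basis. Therefore, in this basis,
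\[
\AAA=M_{g+1}(\F)\qquad\text{and}\qquad G'_S=\SL_{g+1}(\F).
\]
We will twice use the following fact. If an element of $\AAA$ has an eigenvalue of multiplicity at least $g$, then this eigenvalue lies in $\F$, because it can have no other conjugate over $\F$.

Let $\kappa=\kappa_0$ and $\iota=\iota_0$ be as in Lemma \ref{frame}. The idempotent $e=\iota(\kappa\iota)^{-1}\kappa$ lies in $\MM_S(\{P,Q\},\{P,Q\})$. It has the form
\[
e=1-v\otimes\varphi,\qquad\ker\kappa=kv,\quad\im\iota=\ker\varphi,\quad\varphi(v)=1.
\]
We show in three steps that $e\in\AAA$.

\emph{Step 1. If $\rho\in G_S$ and $\rho-1$ has rank at most one, then $\det\rho\in\F$.}
The element $\rho$ normalizes $G'_S$. So it induces an $\F$-algebra automorphism of $\AAA$. By the Skolem--Noether theorem, $\rho=c\rho'$ with $c\in k^*$ and $\rho'\in\AAA$. Then $c^{-1}$ is an eigenvalue of $\rho'$ of multiplicity at least $g$. Hence $c\in\F$ and $\rho\in\AAA$.

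\emph{Step 2. For $\tau\in G_{\Sigma_1}$, put $c(\tau)=\varphi(\tau v)$. If $c(\tau)$, $c(\tau')$ and $c(\tau\tau')$ are non-zero, then}
\[
\frac{c(\tau\tau')}{c(\tau)c(\tau')}\in\F.
\]
Consider the maps $\kappa$ and $\kappa\tau'^{-1}$, whose kernels are spanned by $v$ and $\tau'v$. Consider also $\iota$ and $\tau^{-1}\iota$, whose images are $\ker\varphi$ and $\ker(\varphi\tau)$. The four pairings are $1$, $c(\tau)$, $c(\tau')$ and $c(\tau\tau')$, so the four composites are bijective. Lemma \ref{reflect}, with $(\Sigma,z)=(\Sigma_1,R')$, gives an element of $G_S$ as in Step 1 whose determinant is the displayed ratio.

\emph{Step 3. We have $v\otimes\varphi\in\AAA$.}
Let $1+n$ be a transvection in $\SL_{g+1}(\F_p)$, and put
\[
y=\varphi(nv)=\operatorname{tr}\bigl(n\,(v\otimes\varphi)\bigr).
\]
Then $c(1+tn)=1+ty$ for $t\in\F_p$. If this vanishes for some $t$, then $y\in\F_p$. Otherwise, by Step 2, the map $t\mapsto1+ty$ is a homomorphism $\F_p\to k^*/\F^*$. The target has no element of order $p$, so $1+y\in\F$. In both cases $y\in\F$.

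The matrices $n$ span the matrices of trace zero over $\F_p$. So the off-diagonal entries of $v\otimes\varphi$, and the differences of its diagonal entries, lie in $\F$. That is, $v\otimes\varphi+c\in\AAA$ for some $c\in k$. This matrix has the eigenvalue $c$ with multiplicity $g$. Hence $c\in\F$, which completes Step 3.

Thus $e$ is an idempotent of corank one in $M_{g+1}(\F)$. All such idempotents are conjugate under $\SL_{g+1}(\F)=G'_S$, so they all lie in $\MM_S(\{P,Q\},\{P,Q\})$. The product of the $g+1$ diagonal ones is $0$.

Finally, choose a unit $f$ with poles at $P$ and $Q$, and zeros at all other points of $S$. Then $f[S]=\{P,Q\}$. Composing with $T_f$, we find that $0\in\MM_S(S,\{P,Q\})$.
\end{proof}

\section{Main result}\label{final}

\begin{proof}[Proof of Theorem \ref{kummer}]
Combine Theorem \ref{kill} with Proposition \ref{digits}.
\end{proof}

For $n$ and $N$ prime to $p$, let $Y_{n,N}\to Y$ be the abelian cover whose character group is generated by $\XX[n]$ and the Kummer characters of exponent $N$. Its function field is obtained from the maximal abelian unramified extension of $K$ of exponent $n$ by adjoining the $N$-th roots of all units.

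\begin{corollary}\label{abelian}
Assume that $g\geq3$ and that $S$ is large. Then, as $n\to\infty$,
\[
\frac{\sigma(Y_{n,1})}{g(Y_{n,1})}=1-O(1/n)\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{\sigma(Y_{n,N})}{g(Y_{n,N})}=O(1/n).
\]
\end{corollary}
\begin{proof}
We have $g(Y_{n,1})=n^{2g}(g-1)+1$, and each ordinary $\chi\in\XX[n]$ contributes $g-1$ to the $p$-rank. So the first statement follows from Lemma \ref{count}.

The map $(\chi,\alpha)\mapsto\chi\xi_\alpha$ from $\XX[n]\times A_N$ onto the character group of $Y_{n,N}$ has fibers of equal size. By \eqref{sum} and \eqref{dims}, the ratio $\sigma(Y_{n,N})/g(Y_{n,N})$ is at most $(g-1+|S|)/(g-1)$ times the proportion of pairs with $\gamma(\chi\xi_\alpha)\neq0$. By Lemma \ref{count}, the conclusion of Theorem \ref{kummer} holds for all but a proportion $O(1/n)$ of the $\chi\in\XX[n]$. For each of these finitely many $\chi$, the proportion of $\alpha$ with $\gamma(\chi\xi_\alpha)\neq0$ tends to $0$ as $N\to\infty$.
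\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\geq5$ be a power of $\ell$. Replace $V$, twice in succession, by its maximal abelian cover of exponent $m$. After the first step there are at least three punctures. The second cover has ramification index $m$ at each of them, so its genus is at least $2$. Thus we may assume that the compactification $Y_1$ of $V$ has genus at least $2$, and that $V$ has at least two punctures.

Let $Y\to Y_1$ be the maximal abelian unramified cover of exponent $m$, and $S\subset Y$ the preimage of $Y_1-V$. Then $g(Y)\geq3$. The fiber over one puncture is generating by Lemma \ref{fiber}, and the fiber over another has at least four points. So $S$ is large.

Let $n$ and $N$ be powers of $\ell$. Each of the covers above, and also $Y_{n,N}\to Y$, is canonically attached to the punctured curve below it. Hence the part of $Y_{n,N}$ lying over $U$ is a tame Galois cover of $U$, and its degree over $V$ is a power of $\ell$. By Corollary \ref{abelian}, we obtain $V''$ by taking $n$ large and $N=1$. We obtain $V'$ by taking first $n$ large and then $N$ large.

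The group $\pi_1^t(U)$ is topologically finitely generated, so $U$ has only countably many tame Galois covers $U_1,U_2,\dots$. Put $V_0=U$. Given $V_{i-1}$, apply the first part to the compositum of $V_{i-1}$ and $U_i$, with $\varepsilon=1/i$. Taking $V_i=V'$ at every step gives the first tower, and taking $V_i=V''$ gives the second. The classes of $\ell$-groups, of groups of order prime to $p$, and of solvable groups are closed under subdirect products and under extensions by $\ell$-groups. So the same construction works in each of these classes.
\end{proof}

For projective curves we obtain covers that are nearly unramified.

\begin{corollary}\label{projective}
Let $X$ be a smooth projective curve of genus at least $2$ over $\fpb$, and $\varepsilon>0$. There is a tamely ramified cover $Z\to X$ such that $\sigma(Z)<\varepsilon\,g(Z)$ and the ramification divisor has degree less than $\varepsilon\deg(Z/X)$.
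\end{corollary}
\begin{proof}
Take an unramified cover $Y\to X$ of degree greater than $\max(1,7/\varepsilon)$. By Lemma \ref{seven}, $Y$ contains a large set $S$ of seven points. Take $Z=Y_{n,N}$ as in Corollary \ref{abelian}. The ramification divisor has degree at most $7\deg(Z/Y)$.
\end{proof}

\begin{remark}
In terms of groups, Theorem \ref{main} says that $\dim H^1(H,\F_p)/[\pi_1^t(U):H]$ tends to $0$ along one cofinal chain of open normal subgroups, and stays bounded away from $0$ along another. The condition $\ell\neq p$ cannot be dropped. A tame Galois cover of $p$-power degree is unramified, and by the Deuring--Shafarevich formula it multiplies $\sigma-1$ and $g-1$ by the same factor.
\end{remark}

\begin{remark}
Theorem \ref{kummer} is compatible with Tamagawa's theorem on averages. The characters $\chi\xi$, for fixed $\chi$ of order dividing $N$, make up a proportion $N^{-2g}$ of all the characters of order dividing $N$. The order of the two limits in Corollary \ref{abelian} is therefore essential.
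\end{remark}

\begin{remark}
The proof uses that the ground field is $\fpb$, both to produce units and to make the groups $G_\Sigma$ finite modulo scalars. It also uses the punctures. We do not know whether the ramification in Corollary \ref{projective} can be removed, nor which numbers strictly between $0$ and $1$ occur as limits of $\sigma/g$ along cofinal towers.
\end{remark}

\end{document}
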